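# The optimal functional calculus for Stokes operators on compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simonett and Wilke proved that the shifted Stokes operator of a smooth closed hypersurface has a bounded $H^\infty$-calculus of angle less than $\pi/2$ on $L^q_\sigma$. We prove a Hörmander-type calculus with the exact smoothness threshold $s_q=d|1/q-1/2|$. The imaginary powers have norm comparable to $(1+|\tau|)^{s_q}$, and the $H^\infty$-calculus on a sector of angle $\theta$ has norm comparable to $\theta^{-s_q}$. The hypersurface need only be $C^{1,1}$, and the viscosity may be discontinuous. The same results hold on smooth compact manifolds with Navier or no-slip boundary conditions.

## 1. Introduction

### 1.1. The operators

Let $\Omega$ be a compact connected smooth manifold of dimension $d\ge2$ with a Riemannian metric $g$. Vector fields are complex, $Du$ is the symmetric part of $\nabla u$, and $(\cdot,\cdot)$ is the $L^2$ inner product. The space $L^q_\sigma$ consists of the $L^q$ fields that annihilate the gradients of all functions smooth up to the boundary. The Helmholtz projection is $P$. The viscosity $\mu$ is measurable, with $0<\mu_0\le\mu\le\mu_1$. We consider three cases.

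**(C) Closed manifolds.** Here $\partial\Omega=\emptyset$, $g$ is Lipschitz, $\mathcal V=H^1\cap L^2_\sigma$, and
$$\mathfrak a(u,v)=\int_\Omega 2\mu\langle Du,Dv\rangle+\langle\nabla_Zu,v\rangle+\langle u,\nabla_Zv\rangle+c\langle u,v\rangle ,$$
where the field $Z$ and the function $c$ are real, bounded and measurable. This includes closed $C^{1,1}$ hypersurfaces, since they are $C^{1,1}$-diffeomorphic to smooth ones.

**(N) Navier conditions.** Here $\partial\Omega\neq\emptyset$, $g$ is smooth, $\mathcal V=H^1\cap L^2_\sigma$, and
$$\mathfrak a(u,v)=\int_\Omega 2\mu\langle Du,Dv\rangle+\omega(u,v)+\int_{\partial\Omega}\alpha\langle u,v\rangle ,$$
where $\omega\in\mathbb R$ and $\alpha$ is a real Lipschitz function.

**(D) No-slip conditions.** This is as in (N), but $\mu$ is constant and $\mathcal V=H^1_0\cap L^2_\sigma$.

Korn's inequality holds for Lipschitz metrics, because in charts the Christoffel symbols contribute only bounded terms of order zero. Thus
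$$\mathfrak a(u,u)\ge C^{-1}\|u\|_{H^1}^2-C\|u\|_2^2\qquad(u\in H^1).\tag{1}$$
The form $\mathfrak a$ on $\mathcal V$ therefore defines a self-adjoint operator $A$ in $L^2_\sigma$, with an orthonormal eigenbasis $(e_n)$ and eigenvalues $\lambda_n\to\infty$. For bounded $F$ on $(0,\infty)$ put
$$F(A)f=\sum_{\lambda_n>0}F(\lambda_n)(f,e_n)e_n\qquad(f\in L^2).$$
If $A>0$, this is the usual calculus composed with $P$. Otherwise finitely many modes, such as Killing fields, are omitted. We write $\|F(A)\|_q$ for the operator norm on $L^q$.

### 1.2. Previous results

Simonett and Wilke [SW] treat case (C) for smooth $g$, constant $\mu$, $Z=0$, and constant $c$ such that $A>0$. They obtain a bounded $H^\infty$-calculus of angle less than $\pi/2$ for $1<q<\infty$. Shao, Simonett and Wilke [SSW] obtain the $H^\infty$-calculus for Navier conditions. A stationary $L^q$ theory on closed hypersurfaces of low regularity is developed in [BNS].

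For no-slip conditions in smooth bounded Euclidean domains, Giga [Gi] proved $\|A^{i\tau}\|_q\le C_\delta e^{\delta|\tau|}$ for every $\delta>0$, and Noll and Saal [NS] established the $H^\infty$-calculus. For Lipschitz and unbounded domains see [KW, KT].

For bounded measurable, possibly non-symmetric coefficients on $\mathbb R^d$, Tolksdorf [T] obtained the $H^\infty$-calculus when $|1/q-1/2|<1/d$. Haardt [H] recently extended the range to $|1/q-1/2|<1/d+\varepsilon$.

These calculi are all holomorphic. Non-holomorphic multiplier theorems are known for smooth scalar elliptic operators [SS] and under Gaussian bounds [DOS]. For Stokes operators, the ones I know concern Hodge boundary conditions [KU, K], where the operator is a restriction of the Hodge Laplacian. The microlocal methods of [SS] might be adapted to the smooth closed case, but they do not cover rough coefficients or no-slip boundaries.

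### 1.3. The new result

For $s>0$, let $\mathcal H^s$ be the dilation-invariant Hölder–Zygmund class with norm
$$\|F\|_{\mathcal H^s}=\|F\|_\infty+\|F\circ\exp\|_{B^s_{\infty,\infty}(\mathbb R)} .$$
Put $s_q=d|1/q-1/2|$ and $S_\theta=\{z\ne0:|\arg z|<\theta\}$. Call $q\in(1,\infty)$ *admissible* if
$$\mu\in \mathrm{VMO}\qquad\text{or}\qquad |1/q-1/2|<1/d+\varepsilon ,$$
where $\varepsilon=\varepsilon(d,\mu_1/\mu_0)>0$ is fixed in Section 4. In particular, every $q\in(1,\infty)$ is admissible if $\mu$ is continuous or if $d=2$.

**Theorem.** *In each of the cases (C), (N), (D), the following hold for every admissible $q$.*

*(a) If $s>s_q$, then*
$$\|F(A)\|_q\le C\,\|F\|_\infty^{1-s_q/s}\,\|F\|_{\mathcal H^s}^{s_q/s}\qquad(F\in\mathcal H^s).$$

*(b) For all $\tau\in\mathbb R$,*
$$C^{-1}(1+|\tau|)^{s_q}\le\|A^{i\tau}\|_q\le C(1+|\tau|)^{s_q}.$$

*(c) For $0<\theta\le\pi/2$,*
$$C^{-1}\theta^{-s_q}\le\sup\{\|F(A)\|_q:\|F\|_{H^\infty(S_\theta)}\le1\}\le C\theta^{-s_q}.$$

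*(d) If $q\ne2$, no estimate $\|F(A)\|_q\le C\|F\|_{\mathcal H^{s_q}}$ holds.*

**Corollary.** *Let $A>0$ and let $q$ be admissible. Then $e^{-tA}$ is an analytic $C_0$-semigroup on $L^q_\sigma$, and its negative generator has a bounded $H^\infty$-calculus of angle $0$. Moreover,*
$$\|e^{-zA}\|_q\le C(|z|/\operatorname{Re}z)^{s_q}\qquad(\operatorname{Re}z>0).$$
*For $\delta>s_q$ and $f\in L^q_\sigma$, the Bochner–Riesz means $(1-A/R)_+^\delta f$ converge to $f$ in $L^q$ as $R\to\infty$.*

*Proof.* Use (c), with $\theta=\pi/2-|\arg z|$ for the semigroup, and use (a) with $(1-\lambda)_+^\delta\in\mathcal H^\delta$. On the dense set $PC^\infty$, strong convergence follows by interpolating between convergence in $L^2$ and boundedness for an exponent slightly farther from $2$. ∎

In the setting of [SW], strong solutions of the resolvent problem are weak solutions, so their resolvent agrees with ours on $L^2_\sigma\cap L^q$. The corollary therefore contains their main theorem. To my knowledge, the Theorem is also new for the classical no-slip Stokes operator on smooth bounded domains in $\mathbb R^d$. For $d\ge3$ and merely measurable $\mu$, I do not claim that the range of $q$ is optimal.

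### 1.4. Method

Multiplier theorems are often derived from finite propagation speed, following [CGT]. For $\ddot u+Au=0$, the pressure destroys finite propagation speed. Our substitute is Proposition 2: the energy stays bounded up to time $T$ in every Muckenhoupt $A_1$ weight that varies on the length scale $T$. For no-slip conditions its proof uses a weighted version of the Rellich multiplier argument that Lions [L] applied to this equation.

We combine this estimate with transference [CW], change of aperture [FS], and Rubio de Francia's construction of weights [GR]. The local regularity argument follows ideas of Meyers [M] and Chiarenza–Frasca–Longo [CFL]. The lower bounds use transplantation, in the spirit of [KST].

## 2. Preliminaries

### 2.1. Doubling

In case (C) put $M=\Omega$. Otherwise let $M$ be the double of $\Omega$, with the smooth structure given by the normal collar. The doubled metric has the form $dt^2+g_{|t|}$ in the collar and is Lipschitz. The reflection is a smooth isometry.

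Reflection-invariant extension identifies $L^q_\sigma(\Omega)$ with the invariant part of $L^q_\sigma(M)$, and it commutes with $P$. It identifies the $H^1$ fields tangent to $\partial\Omega$ with the invariant part of $H^1(M)$. Folding $M$ onto $\Omega$ maps each ball $B$ centred in $\Omega$ into $B\cap\Omega$. Hence even extension preserves VMO.

In case (N), choose a Lipschitz field $Z$ with $\langle Z,n\rangle=\alpha$, where $n$ is the outer normal. Then
$$\int_{\partial\Omega}\alpha\langle u,v\rangle=\int_\Omega\langle\nabla_Zu,v\rangle+\langle u,\nabla_Zv\rangle+(\operatorname{div}Z)\langle u,v\rangle .$$
Extend $\mu$, $Z$ and $c=\omega+\operatorname{div}Z$ by reflection. The resulting operator of type (C) commutes with the reflection, and its invariant part is $A$. Thus (a) for (N) follows from (a) for (C).

In the rest of Sections 2–5 we consider only (C) and (D). In case (D) we normalize $\mu=1$ and extend the eigenfields to $M$ **by zero**, so that $F(A)$ acts on $L^2(M)$.

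Let $\mathcal E$ be the algebraic span of the $e_n$ with $\lambda_n>0$. Put $\Lambda=A^{1/2}$ on $\mathcal E$, and write $G(\Lambda)$ for $F(A)$ with $F(\lambda)=G(\sqrt\lambda)$. By (1),
$$\|u\|_{H^1}\lesssim\|\Lambda u\|_2\qquad(u\in\mathcal E).\tag{2}$$

### 2.2. Classical facts

We use the following standard results.

* On $M$, weak solutions of $\Delta\phi=f\in L^2$ lie in $H^2$. The projection $P$ is bounded on $H^1$ and on $L^q$ for $1<q<\infty$. These follow from the interior $H^2$ and $W^{1,q}$ estimates for Lipschitz coefficients [GM]. In case (D), $P$ is also bounded on $H^1(\Omega)$, by regularity for the smooth Neumann problem.

* In case (D), eigenfields are smooth on $\Omega$ up to the boundary. For their finite linear combinations, $Au=Lu+\nabla\pi$ with $\pi$ smooth and $L=\nabla^*\nabla-\mathrm{Ric}+\omega$. On concentric coordinate balls, or half-balls with $u=0$ on the flat side,
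$$\|u\|_{H^{k+2}(B_r)}\le C_{k,r}\big(\|Au\|_{H^k(B_{2r})}+\|u\|_{H^1(B_{2r})}\big).\tag{3}$$
The constants are uniform for uniformly positive metrics and lower-order coefficients bounded in $C^\infty$. This is the estimate of [ADN] for the Stokes system, with the pressure removed by $\|\pi-\bar\pi\|_2\lesssim\|\nabla\pi\|_{H^{-1}}$. See also [Ga, Ch. IV].

* On a Euclidean ball and for $1<t<\infty$, the divergence has a bounded right inverse from mean-zero $L^t$ functions to $W^{1,t}_0$. This is Bogovskii's theorem [Ga, Ch. III].

* The uncentred maximal operator $\mathcal M$ and Calderón–Zygmund operators are bounded on $L^2(w)$ for $w\in A_2$, with bounds depending on $w$ only through $[w]_{A_2}$ [GR].

Balls in $M$ satisfy $|B(x,r)|\asymp\min(r,1)^d$. We write $\|f\|_w^2=\int|f|^2w$, and $\langle f\rangle_B$ for the average over $B$. Euclidean derivatives are denoted by $\partial$.

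**Lemma 1.** *Let $w$ and $1/w$ be positive and bounded on $M$. With $C$ depending only on $(M,g)$ and $[w]_{A_2}$,*
$$\|\nabla\phi\|_w+\|\nabla^2\phi\|_w\le C\|\Delta\phi\|_w\quad(\phi\in H^2),\qquad \|PY\|_w\le C\|Y\|_w\quad(Y\in L^2).$$

*Proof.* Normalize $\int\phi=0$ and $\int w=1$. Take a partition of unity whose members $\chi$ are supported in coordinate cubes $Q$ of side $\delta$. Repeated reflection extends $w|_Q$ to an $A_2(\mathbb R^d)$ weight, with constant independent of $\delta$.

Let $a=\sqrt{\det g}\,g^{-1}$, let $a_0$ be its value at the centre of $Q$, and put $L_0=\partial\cdot a_0\partial$. Then $|a-a_0|\le C\delta$ on $Q$, and $\partial^2L_0^{-1}$ is bounded on $L^2(w)$. We have
$$|L_0(\chi\phi)|\le C\delta|\partial^2(\chi\phi)|+C_\delta1_Q(|\Delta\phi|+|\nabla\phi|+|\phi|).$$
Fixing $\delta$ small and summing over the partition gives
$$\|\nabla^2\phi\|_w\lesssim\|\Delta\phi\|_w+\|\nabla\phi\|_w+\|\phi\|_w .$$
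Apply the pointwise Poincaré inequality $|f|\lesssim\eta\,\mathcal M|\nabla f|+\eta^{-d}\|f\|_1$ to $\phi$ and $|\nabla\phi|$, with $\eta$ small. This yields
$$\|\nabla^2\phi\|_w+\|\nabla\phi\|_w\lesssim\|\Delta\phi\|_w+\|\nabla\phi\|_1 .$$
For $Y\in L^\infty$, write $(I-P)Y=\nabla\psi$ with $\int\psi=0$. Then $\|\psi\|_\infty\lesssim\|\nabla\psi\|_{2d}\lesssim\|Y\|_\infty$ and $(\nabla\phi,Y)=-(\Delta\phi,\psi)$. Since $\int w^{-1}\lesssim1$, we obtain $\|\nabla\phi\|_1\lesssim\|\Delta\phi\|_1\lesssim\|\Delta\phi\|_w$. This proves the first estimate.

For the second, let $(I-P)Y=\nabla\phi$ with $\int\phi=0$. Then
$$L_0(\chi\phi)=\partial\cdot\big((a_0-a)\partial(\chi\phi)+Y_1\big)+Y_0,\qquad |Y_0|+|Y_1|\le C_\delta1_Q(|Y|+|\phi|).$$
On $Q$ we have $|\partial L_0^{-1}Y_0|\lesssim\mathcal MY_0$. The same absorption gives $\|\nabla\phi\|_w\lesssim\|Y\|_w+\|\phi\|_w$.

Given $f\in L^2$, solve $\Delta\psi=f-\langle f\rangle_M$. The first estimate for the weight $1/w$ gives
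$$|(\phi,f)|=|(Y,\nabla\psi)|\lesssim\|Y\|_w\|f\|_{1/w}.$$
Hence $\|\phi\|_w\lesssim\|Y\|_w$. ∎

## 3. A weighted energy estimate

Let $0<T\le1$. A positive Lipschitz function $W$ on $M$ is a *$T$-weight with constant $K$* if
$$\mathcal MW\le KW,\qquad|\nabla W|\le KW/T .$$
In particular, $[1/W]_{A_2}\le K$. Constants in this section may depend on $K$, but not otherwise on $W$ or $T$.

**Proposition 2.** *Let $u$ solve $\ddot u+Au=0$ with initial data in $\mathcal E\times\mathcal E$, and put*
$$E(t)=\|\dot u\|_W^2+\|\nabla u\|_W^2+T^{-2}\|u\|_W^2 .$$
*Then $E(t)\le Ce^{C|t|/T}E(0)$.*

By time reversal and Gronwall's lemma, it suffices to find $\tilde E\asymp E$ with $\tilde E'\le CE/T$.

*Proof in case (C).* Let $Q(u,v)$ be the integrand of $\mathfrak a$, and set
$$\tilde E=\int W\big(|\dot u|^2+Q(u,u)+\kappa T^{-2}|u|^2\big).$$
Applying (1) to $W^{1/2}u$ shows that $\tilde E\asymp E$ for a sufficiently large constant $\kappa$. Since $|\nabla W|\le KW/T$,
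$$\tfrac12\tilde E'=\operatorname{Re}\big[\mathfrak a(u,W\dot u)-(Au,W\dot u)\big]+O(E/T).$$

Write $W\dot u=P(W\dot u)+\nabla\phi$. The first summand belongs to $\mathcal V$, and $Au\perp\nabla\phi$. So the bracket equals $\mathfrak a(u,\nabla\phi)$.

Because $\operatorname{div}\dot u=0$, we have $\Delta\phi=\langle\dot u,\nabla W\rangle$. Lemma 1 with $w=1/W$ now gives
$$|\mathfrak a(u,\nabla\phi)|\lesssim E^{1/2}\|\Delta\phi\|_{1/W}\lesssim T^{-1}E^{1/2}\|\dot u\|_W\le E/T.\qquad∎$$

*Proof in case (D).* All integrals are over $\Omega$, where $\ddot u+Lu+\nabla\pi=0$. Put
$$\beta(t)=\int_{\partial\Omega}W|\nabla_nu|^2,\qquad \mathcal R=E/T+(E\beta/T)^{1/2}.$$

*Step 1: the pressure.* We claim that every smooth field $v$ tangent to $\partial\Omega$ satisfies
$$|(\nabla\pi,Wv)|\lesssim\big(T^{-1}E^{1/2}+T^{-1/2}\beta^{1/2}\big)\|v\|_*,\qquad \|v\|_*:=\|v\|_W+T\|\operatorname{div}v\|_W .\tag{4}$$

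Let $(I-P)(Wv)=\nabla\phi$ on $\Omega$. Extend $Wv$ and $W|_\Omega$ by reflection. The extended field is in $H^1(M)$. By the folding property in Section 2.1, the extended weight has $A_1$ constant at most $2K$. Lemma 1 gives
$$\|\nabla\phi\|_{1/W}+T\|\nabla^2\phi\|_{1/W}\lesssim\|v\|_* .$$

Fix a smooth real field $X$ with $X=n$ on $\partial\Omega$. Integrating $\operatorname{div}(W^{-1}|\nabla\phi|^2X)$ yields
$$\int_{\partial\Omega}W^{-1}|\nabla\phi|^2\lesssim T^{-1}\|v\|_*^2 .$$
Since $Au\perp\nabla\phi$, we have $(\nabla\pi,Wv)=(\nabla\pi,\nabla\phi)=-(Lu,\nabla\phi)$. Green's formula reads
$$(Lu,z)=(\nabla u,\nabla z)+((\omega-\mathrm{Ric})u,z)-\int_{\partial\Omega}\langle\nabla_nu,z\rangle .\tag{5}$$
Taking $z=\nabla\phi$ and using Cauchy–Schwarz proves (4).

*Step 2: the energy.* Pair the equation with $W\dot u$, which vanishes on the boundary. By (4) and (5), $|E'|\lesssim\mathcal R$.

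*Step 3: the boundary term.* Let $v=\nabla_Xu$. Tangential derivatives of $u$ vanish on $\partial\Omega$. Hence $|\nabla u|=|\nabla_nu|$ and $\langle v,n\rangle=\operatorname{div}u=0$ there. Also,
$$\operatorname{div}v=\operatorname{tr}(\nabla X\,\nabla u)+\mathrm{Ric}(X,u).$$
So (4) applies, with $\|v\|_*\lesssim E^{1/2}$.

Set $J=\operatorname{Re}(\dot u,Wv)$, so that $|J|\le C_0E$. Integration by parts gives
$$\operatorname{Re}(\dot u,W\nabla_X\dot u)=-\tfrac12\int\operatorname{div}(WX)|\dot u|^2=O(E/T)$$
and
$$\operatorname{Re}(\nabla u,\nabla(Wv))=\tfrac12\int W\,X(|\nabla u|^2)+O(E/T)=\tfrac12\beta+O(E/T).$$
By (5), $\operatorname{Re}(Lu,Wv)=-\beta/2+O(E/T)$. The equation and (4) therefore give $J'=\beta/2+O(\mathcal R)$.

Finally, put $\tilde E=E-J/(2C_0)$. Then $\tilde E\asymp E$, and Young's inequality gives
$$\tilde E'\le C\mathcal R-\beta/(4C_0)\le C'E/T.\qquad∎$$

**Lemma 3.** *Let $T>0$ and let $W$ be a $\min(T,1)$-weight. Let $G$ be an even Schwartz function with $\operatorname{supp}\hat G\subset[-T,T]$. For $f\in\mathcal E$,*
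$$\|G(\Lambda)f\|_W\lesssim\|G\|_\infty\|f\|_W,\qquad\|\nabla G(\Lambda)f\|_W\lesssim\|\lambda G(\lambda)\|_\infty\|f\|_W .$$

*Proof.* If $T>1$, then $W$ is comparable to a constant, and the spectral theorem and (2) suffice.

Let $T\le1$. Let $U(t)$ be the wave group on pairs in the span of the finitely many eigenfields occurring in $f$, with the Hilbert norm $E^{1/2}$. Proposition 2 gives $\|U(t)\|\le C_1$ for $|t|\le2T$.

For smooth $k$ supported in $[-T,T]$, put $S=\int k(t)U(t)\,dt$ and $m(\lambda)=\int k(t)e^{it\lambda}dt$. Given a pair $x$, let $y(t)=1_{|t|\le2T}U(t)x$. For $|\sigma|\le T$,
$$Sx=U(-\sigma)\int k(t)y(\sigma+t)\,dt .$$
Take squared norms, integrate in $\sigma$, and apply Plancherel's theorem. This gives
$$2T\|Sx\|^2\le C_1^2\|m\|_\infty^2\int\|y\|^2\le4TC_1^4\|m\|_\infty^2\|x\|^2 .$$

Take $x=(0,f)$, so that $U(t)x=(\Lambda^{-1}\sin(t\Lambda)f,\cos(t\Lambda)f)$. For $m=G$ we get $Sx=(0,G(\Lambda)f)$. For $m=\lambda G$ we get $Sx=(-iG(\Lambda)f,0)$. ∎

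## 4. Local regularity

Take coordinates centred at an interior point $x_0$, with $g_{ij}(0)=\delta_{ij}$. Put
$$u^h(y)=(\sqrt{\det g}\,u)(hy),\qquad\mu_h(y)=\mu(hy).$$
Then $u$ is divergence free in the chart exactly when $u^h$ is divergence free in the Euclidean sense.

Let $D_0$ be the Euclidean symmetric gradient, and let $B$ be a fixed ball centred at $0$. If $h$ is small and one of $u,v$ is supported in $hB$, then
$$\begin{aligned}h^{-d}(u,v)&=\int_B(u^h+h\Theta_1u^h)\cdot\overline{v^h},\\ h^{2-d}\mathfrak a(u,v)&=\int_B2\mu_hD_0u^h:\overline{D_0v^h}+h\int_B\Theta_2(u^h,\partial u^h)\cdot\overline{(v^h,\partial v^h)} .\end{aligned}\tag{6}$$
The matrices $\Theta_i$ are bounded uniformly in $h$ and $x_0$, because $g$ is Lipschitz.

**Proposition 4.** *For every admissible $p>2$ there are $m$ and $C$ with the following property. If $u$ is a finite linear combination of eigenfields, $x\in M$ and $0<h\le1$, then*
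$$\langle|u|^p\rangle_{B(x,h)}^{2/p}\le C\langle \mathsf e_h(u)\rangle_{B(x,2h)},\qquad \mathsf e_h(u):=\sum_{k=0}^m\big(|(h^2A)^ku|^2+h^2|\nabla(h^2A)^ku|^2\big).$$

*Proof.* By covering with smaller balls, it suffices to treat small $h$ with any fixed multiple of the ball on the right. In case (D), rescale by $h$, iterate (3), and apply Sobolev's embedding.

Consider case (C). Let $2\le p_0<p_1<\infty$ with $1/p_0-1/p_1\le1/d$, and fix $r$. We claim that for small $h$, uniformly in $x_0$,
$$\|u^h\|_{W^{1,p_1}(B_r)}\lesssim N:=\|u^h\|_{W^{1,p_0}(B_{2r})}+\|(h^2Au)^h\|_{L^{p_0}(B_{2r})},\tag{7}$$
provided that $\mu\in\mathrm{VMO}$, or that $p_1$ is close enough to $2$ in terms of $d$ and $\mu_1/\mu_0$. We may assume $N<\infty$.

*Step 1: localization.* Put $B=B_{2r}$ and $z=u^h$. By (6) and Bogovskii's theorem,
$$-\operatorname{div}(\mathbb A\partial z)+\partial\pi=-\operatorname{div}Y_1+Y_0\quad\text{in }B,\qquad\mathbb A\partial z=2\mu_hD_0z+h\Theta\,\partial z .$$
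Here $\Theta$ is bounded and $\|Y_1\|_{p_1}+\|Y_0\|_{p_0}+\|\pi\|_{p_0}\lesssim N$. Sobolev's embedding also gives $\|z\|_{L^{p_1}(B)}\lesssim N$.

Take $\chi\in C_c^\infty(B)$ equal to $1$ on $B_r$, and put $\zeta=\chi z$. On $\mathbb R^d$,
$$-\operatorname{div}(\mathbb A\partial\zeta)+\partial(\chi\pi)=-\operatorname{div}\big(\chi Y_1+\mathbb A(z\otimes\partial\chi)\big)+\big[\chi Y_0+(Y_1-\mathbb A\partial z+\pi I)\partial\chi\big].$$
The square bracket has integral zero, since all other terms are derivatives of compactly supported functions. It is therefore the divergence of a matrix field in $W_0^{1,p_0}(B)\subset L^{p_1}$. So the right side equals $-\operatorname{div}Y$, where $Y$ is supported in $\bar B$ and $\|Y\|_{p_1}\lesssim N$. Also $\|\operatorname{div}\zeta\|_{p_1}\lesssim N$.

*Step 2: an equation for $S=D_0\zeta$.* Let $\Pi$ be the orthogonal projection of $L^2(\mathbb R^d;\mathbb C^{d\times d})$ onto the closure of $\{D_0\varphi:\varphi\in H^1,\ \operatorname{div}\varphi=0\}$. The identity $\Delta\varphi=2\operatorname{div}D_0\varphi-\partial\operatorname{tr}D_0\varphi$ defines an operator $\mathcal K$ with $\partial\varphi=\mathcal KD_0\varphi$ for all $\varphi\in H^1$. Both $\Pi$ and $\mathcal K$ have smooth Fourier symbols homogeneous of degree zero.

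Extend $\Theta$ by zero and test the equation with divergence-free fields. Together with the Helmholtz decomposition of $\zeta$, this gives
$$\Pi(\mu_hS)=Z_1+h\mathcal TS,\qquad(I-\Pi)S=Z_2 ,$$
where
$$Z_1=\tfrac12\Pi\mathcal K^*Y,\qquad Z_2=\partial^2\Delta^{-1}\operatorname{div}\zeta,\qquad \mathcal T=-\tfrac12\Pi\mathcal K^*\Theta\mathcal K .$$
The $Z_i$ have norm $O(N)$ in $L^2\cap L^{p_1}$, and $\mathcal T$ is uniformly bounded on $L^2$ and $L^{p_1}$. Since $S$ is supported in $B$, we obtain the two identities
$$S=\Pi\big(1_B(1-\mu_h/\mu_1)S\big)+\mu_1^{-1}(h\mathcal TS+Z_1)+Z_2,\tag{8}$$
$$S=1_B\mu_h^{-1}\big([\mu_h,\Pi](1_BS)+h\mathcal TS+Z_1\big)+1_BZ_2.\tag{9}$$

*Step 3: contraction.* By Riesz–Thorin, $(1-\mu_0/\mu_1)\|\Pi\|_{L^{p_1}\to L^{p_1}}<1$ for $p_1$ close to $2$. For small $h$, the operator acting on $S$ on the right of (8) is then a strict contraction on both $L^2$ and $L^{p_1}$.

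If $\mu\in\mathrm{VMO}$, extend $\mu_h$ by reflections from a cube containing $B$. The BMO seminorm of the extension tends to zero with $h$, uniformly in $x_0$. We have $\|[b,\Pi]\|_{L^t\to L^t}\le C_t\|b\|_{\mathrm{BMO}}$ for $1<t<\infty$ [CRW]. So for any $p_1$ and small $h$, the operator in (9) is a strict contraction on both spaces.

In either case, the Neumann series gives $\|S\|_{p_1}\lesssim N$. Since $\partial\zeta=\mathcal KS$, this proves (7).

For general $\mu$, use (7) once with $p_0=2$, **define** $\varepsilon=1/2-1/p_1$, and apply Sobolev's embedding. For $\mu\in\mathrm{VMO}$, apply (7) repeatedly to the fields $(h^2A)^ku$, along a finite chain of exponents from $2$ to $p$. ∎

In particular, all eigenfields lie in $L^p$ for admissible $p$. Let $P_+$ be the orthogonal projection onto the closure of $\mathcal E$. It differs from the Helmholtz projection of $\Omega$ by finitely many eigenprojections. Hence $P_+$ is bounded on $L^q$ for admissible $q$. By Khintchine's inequality it is also bounded on $L^q(\ell^2)$.

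## 5. Proof of (a)

**Proposition 5.** *Let $q$ be admissible, $s>s_q$, $R\ge1$ and $0<h_j\le1$. Let $F_j$ be even and supported in $[-4,4]$, with $\|F_j\|_\infty\le1$ and $\|F_j\|_{B^s_{\infty,\infty}}\le R^s$. Then*
$$\|(F_j(h_j\Lambda)f_j)_j\|_{L^q(\ell^2)}\lesssim R^{s_q}\|(f_j)_j\|_{L^q(\ell^2)} .\tag{10}$$

*Proof.* The case $q=2$ is trivial, so by duality we may assume $q>2$. Choose an admissible $p>q$, and take $m$ from Proposition 4. Put $\rho=(p/2)'$ and $r=(q/2)'$. Then $1<\rho<r$ and $d/r=2s_q$.

We first prove (10) with $F_j$ replaced by even Schwartz functions $G_j$ satisfying
$$\operatorname{supp}\hat G_j\subset[-R,R],\qquad|G_j(\lambda)|\le(1+|\lambda|)^{-2m-1}.\tag{11}$$
Let $w\ge0$ with $\|w\|_r=1$, and put $w_h(y)=\langle w^\rho\rangle_{B(y,3h)}^{1/\rho}$. Fubini's theorem, Hölder's inequality and Proposition 4 give, for $u\in\mathcal E$,
$$\int|u|^2w\lesssim\int\langle|u|^p\rangle_{B(x,h)}^{2/p}\langle w^\rho\rangle_{B(x,h)}^{1/\rho}\,dx\lesssim\int \mathsf e_h(u)\,w_h .\tag{12}$$

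*Step 1: one majorant for all scales.* Define
$$\mathcal N(x)=\sup\{w_h(y):0<h\le1,\ \operatorname{dist}(x,y)<Rh\}.$$
The set $\{\mathcal N>t\}$ is the union of the balls $B(y,Rh)$ with $w_h(y)>t$. For each of them, $B(y,h)\subset\{\mathcal M(w^\rho)>t^\rho\}$. Vitali's covering lemma gives
$$|\{\mathcal N>t\}|\lesssim R^d\,|\{\mathcal M(w^\rho)>t^\rho\}|.$$
Since $r>\rho$, it follows that $\|\mathcal N\|_r\lesssim R^{d/r}$. The function $V=\sum_{k\ge0}(2\|\mathcal M\|_{L^r\to L^r})^{-k}\mathcal M^k\mathcal N$ satisfies
$$V\ge\mathcal N,\qquad\mathcal MV\lesssim V,\qquad\|V\|_r\lesssim R^{2s_q}.$$

*Step 2: smoothing the majorant.* For $0<T\le1$ let
$$V_T(x)=T^{-d}\int(2-\operatorname{dist}(x,y)/T)_+V(y)\,dy .$$
As an $A_1$ weight, $V$ is doubling. Hence $V_T(x)\asymp\langle V\rangle_{B(x,T)}$, $V_T\lesssim V$ and $|\nabla V_T|\lesssim V_T/T$.

On balls of radius at most $T$, the function $V_T$ is therefore comparable to a constant. If $B$ has larger radius and $x\in B$, then
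$$\langle V_T\rangle_B\lesssim\langle V\rangle_{2B}\lesssim\operatorname*{ess\,inf}_{2B}V\lesssim V_T(x).$$
So $V_T$ is a $T$-weight, with constant independent of $w$, $R$ and $T$. For $T=\min(Rh,1)$ we also have $w_h\lesssim V_T$, because $V\ge w_h(y)$ on $B(y,T)$.

*Step 3: the weighted estimate.* Let $h=h_j$ and $T=\min(Rh,1)$. For $0\le k\le m$, the Fourier transform of $(h\lambda)^{2k}G_j(h\lambda)$ is supported in $[-Rh,Rh]$. By (11), (12) and Lemma 3,
$$\int|G_j(h\Lambda)f|^2w\lesssim\int \mathsf e_h(G_j(h\Lambda)f)\,V_T\lesssim\int|f|^2V_T\qquad(f\in\mathcal E).$$
Since $V_T$ is bounded, Fatou's lemma extends the inequality between the outer terms to the $L^2$-closure of $\mathcal E$. Apply it to $P_+f_j$ and sum:
$$\int\sum_j|G_j(h_j\Lambda)f_j|^2w\lesssim\int\sum_j|P_+f_j|^2V\lesssim R^{2s_q}\|(f_j)\|_{L^q(\ell^2)}^2 .$$
Taking the supremum over $w$ proves (10) for the $G_j$.

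*Step 4: general multipliers.* Let $\eta$ be an even Schwartz function with $\hat\eta$ supported in $[-1,1]$ and equal to $1$ near $0$. Put $\eta_t(\lambda)=t\eta(t\lambda)$. Then $F_j=\sum_{l\ge0}G_{j,l}$ uniformly, where
$$G_{j,0}=F_j*\eta_R,\qquad G_{j,l}=F_j*(\eta_{2^lR}-\eta_{2^{l-1}R})\quad(l\ge1).$$
We have $\operatorname{supp}\hat G_{j,l}\subset[-2^lR,2^lR]$ and $|G_{j,l}(\lambda)|\lesssim2^{-ls}(1+|\lambda|)^{-2m-1}$. For $|\lambda|\le8$ this bound follows from the norm assumptions on $F_j$. For $|\lambda|>8$ it follows from the rapid decay of $\eta$.

The operator in (10) thus has norm at most $C\sum_l2^{-ls}(2^lR)^{s_q}\lesssim R^{s_q}$. ∎

Fix a real even smooth $\psi$, supported in $1/4\le|\lambda|\le4$ and equal to $1$ on $1/2\le|\lambda|\le2$. Put $\Psi_j=\psi(2^{-j}\Lambda)$ for $j\ge0$.

**Lemma 6.** *For admissible $q$, $\|(\Psi_jf)_j\|_{L^q(\ell^2)}\lesssim\|f\|_q$.*

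*Proof.* We first show that for $f\in H^1(M)$,
$$\|\Psi_jf\|_2\lesssim2^j\|f\|_{H^{-1}},\qquad\|\Psi_jf\|_2^2\lesssim2^{-j}\|f\|_2\|f\|_{H^1}.\tag{13}$$
The first bound follows from (2) by duality.

For the second, let $u$ be an $L^2$-unit vector in the range of $\Psi_j$. Put $h=2^{-j}$ and $v=A^{-1}u\in\mathcal E$. By (2), $\|v\|_{H^1}\lesssim h$. In case (C),
$$|(u,f)|=|\mathfrak a(v,Pf)|\lesssim h\|f\|_{H^1}.$$
In case (D), work on $\Omega$. There $(u,f)=(Lv,Pf)$, and $\|v\|_{H^2}\lesssim1$ by (3). Formula (5) and the trace inequality $\|z\|_{L^2(\partial\Omega)}^2\lesssim\|z\|_2\|z\|_{H^1}$ give
$$|(u,f)|\lesssim h\|f\|_{H^1}+(h\|f\|_2\|f\|_{H^1})^{1/2}.$$
Combining either estimate with $|(u,f)|\le\|f\|_2$ proves (13).

Charts and cutoffs give a map $\mathcal J$ from fields on $M$ to vector-valued functions on $\mathbb R^d$, and a left inverse $\mathcal I$. Both are bounded on $L^q(\ell^2)$ and $H^{\pm1}$. Let $(\Delta_k)_{k\ge0}$ be a standard inhomogeneous Littlewood–Paley decomposition on $\mathbb R^d$, and put $\Delta_k=0$ for $k<0$. Define
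$$T_lf=(\Psi_j\,\mathcal I\Delta_{j+l}\mathcal Jf)_{j\ge0}\qquad(l\in\mathbb Z).$$

By Proposition 5 and the Euclidean Littlewood–Paley inequality, the maps $T_l:L^q\to L^q(\ell^2)$ are uniformly bounded for every admissible $q$. By (13), their norms for $q=2$ are $O(2^{-|l|/2})$. The admissible exponents form an open interval, so interpolation makes the norms summable for each admissible $q$. Finally, $(\Psi_jf)_j=\sum_lT_lf$. ∎

*Proof of (a).* Normalize $\|F\|_\infty=1$ and put $R=\|F\|_{\mathcal H^s}^{1/s}\ge1$. Choose $0\le\varphi\in C_c^\infty(1/2,2)$ with $\sum_{j\in\mathbb Z}\varphi(2^{-j}\lambda)=1$ for $\lambda>0$.

Up to a fixed constant, the functions $F_j(\lambda)=\varphi(|\lambda|)F(4^j\lambda^2)$ satisfy the assumptions of Proposition 5. We have
$$F(A)=F_{\rm low}(A)+\sum_{j\ge0}\Psi_jF_j(2^{-j}\Lambda)\Psi_j ,$$
where $|F_{\rm low}|\le1_{(0,1]}$. The first term involves a fixed finite set of eigenfields, so its norm on $L^q$ is $O(1)$.

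For bounded fields $f,k$, Proposition 5 and Lemma 6, the latter applied for both $q$ and $q'$, give
$$\sum_j|(F_j(2^{-j}\Lambda)\Psi_jf,\Psi_jk)|\lesssim R^{s_q}\|f\|_q\|k\|_{q'} .$$
This proves (a). ∎

If $F\in H^\infty(S_\theta)$, then $F\circ\exp$ is bounded and holomorphic on the strip $|\operatorname{Im}z|<\theta$. For an integer $s>s_q$, Cauchy's estimates give $\|F\|_{\mathcal H^s}\lesssim\theta^{-s}\|F\|_{H^\infty(S_\theta)}$. Thus (a) implies the upper bound in (c). Taking $F(\lambda)=\lambda^{i\tau}$ and $\theta=(1+|\tau|)^{-1}$ gives the upper bound in (b).

## 6. Lower bounds

We now work on $\Omega$, in any of the three cases. Choose an interior Lebesgue point $x_0$ of $\mu$, with $\mu(x_0)$ equal to its Lebesgue value. Let $A_0=-\mu(x_0)\Delta$ on $\mathbb R^d$.

Let $\mathcal S_0$ be the space of divergence-free fields with Fourier transform in $C_c^\infty(\mathbb R^d\setminus\{0\})$. Each such field is the divergence of an antisymmetric Schwartz matrix. Cutting off this matrix approximates the field in the Schwartz topology by elements of $C^\infty_{c,\sigma}$, the divergence-free test fields. In particular, $(\lambda+A_0)C^\infty_{c,\sigma}$ is dense in $L^2_\sigma(\mathbb R^d)$ for $\lambda>0$.

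**Lemma 7.** *If $F$ is bounded and continuous on $(0,\infty)$ and $f,k\in\mathcal S_0$, then*
$$|(F(A_0)f,k)|\le\sup_{h>0}\|F(h^2A)\|_q\,\|f\|_q\|k\|_{q'} .$$

*Proof.* By approximation, it suffices to prove the inequality for $f,k\in C^\infty_{c,\sigma}$. For small $h$, let $f_h\in\mathcal V$ be the field supported near $x_0$ with $(f_h)^h=f$. Then $h^{-d/t}\|f_h\|_t\to\|f\|_t$ for $1<t<\infty$.

Fix $\lambda\ge1$. Suppose first that $f=(\lambda+A_0)\varphi$ with $\varphi\in C^\infty_{c,\sigma}$. Put $v=(\lambda+h^2A)^{-1}f_h-\varphi_h$, using the full resolvent on $L^2_\sigma$. Then
$$\lambda\|v\|_2^2+h^2\mathfrak a(v,v)=(f_h-\lambda\varphi_h,v)-h^2\mathfrak a(\varphi_h,v).$$

We have $\mu_h\to\mu(x_0)$ in $L^2_{\rm loc}$ and $A_0\varphi=-2\mu(x_0)\operatorname{div}D_0\varphi$. By (6), the right side is therefore $o(h^{d/2})(\|v\|_2+h\|\nabla v\|_2)$. By (1), $\|v\|_2=o(h^{d/2})$. Consequently,
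$$h^{-d}\big((\lambda+h^2A)^{-1}f_h,f_h\big)\to\big((\lambda+A_0)^{-1}f,f\big).$$
By density and the uniform resolvent bound, this holds for all $f\in C^\infty_{c,\sigma}$.

Let $\nu_h$ be the spectral measure of $h^2A$ at $h^{-d/2}f_h$, and let $\nu$ be that of $A_0$ at $f$. For small $h$ these measures are supported in $[-1/2,\infty)$. The functions $(\lambda+x)^{-1}$, $\lambda\ge1$, span a dense subspace of $C_0([-1/2,\infty))$, and the total masses converge. Hence $\nu_h\to\nu$ weakly.

Extend $F$ by zero to $(-\infty,0]$. Its only possible discontinuity is at $0$, and $\nu(\{0\})=0$. After polarization we obtain
$$h^{-d}(F(h^2A)f_h,k_h)\to(F(A_0)f,k).$$
Hölder's inequality finishes the proof. ∎

By duality, we may now assume $q\le2$. Fix $f\in\mathcal S_0$ with $\|f\|_2=1$. Put $k_\tau=A_0^{i\tau}f$ and $\langle\tau\rangle=1+|\tau|$.

The Hessian of $\log|\xi|$ has eigenvalues $\pm|\xi|^{-2}$, so it is nondegenerate. Stationary phase for $|x|\le C\langle\tau\rangle$, and integration by parts elsewhere, give
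$$|k_\tau(x)|\lesssim\langle\tau\rangle^{-d/2}(1+|x|/\langle\tau\rangle)^{-2d}.\tag{14}$$

*Lower bounds in (b) and (c).* By (14), $\|k_\tau\|_{q'}\lesssim\langle\tau\rangle^{-s_q}$. Since $\|(h^2A)^{i\tau}\|_q$ is independent of $h$, Lemma 7 gives
$$1=(A_0^{i\tau}f,k_\tau)\lesssim\|A^{i\tau}\|_q\langle\tau\rangle^{-s_q}.$$
This completes (b). For (c), take $F(\lambda)=\lambda^{i/\theta}$, whose norm in $H^\infty(S_\theta)$ is $e$.

*Proof of (d).* Let $q<2$, and put
$$F_N(\lambda)=\sum_{j=1}^N2^{-js_q}\lambda^{i2^j},\qquad k=\sum_{j=1}^N2^{js_q}k_{2^j}.$$
The lacunary sums $F_N\circ\exp$ are uniformly bounded in $B^{s_q}_{\infty,\infty}$. Thus $F_N(h^2\,\cdot)$ is bounded in $\mathcal H^{s_q}$, uniformly in $N$ and $h$.

Polar coordinates show that $\tau\mapsto(A_0^{i\tau}f,f)$ is a Schwartz function. Since $|2^j-2^l|\ge2^{\max(j,l)-1}$ for $j\ne l$, we get
$$(F_N(A_0)f,k)=N+O(1).$$
On the other hand, $s_q-d/2=-d/q'$, so (14) yields
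$$|k(x)|\lesssim\sum_{j=1}^N2^{-jd/q'}(1+2^{-j}|x|)^{-2d}\lesssim(1+|x|)^{-d/q'}(1+2^{-N}|x|)^{-d}.$$
Hence $\|k\|_{q'}\lesssim N^{1/q'}$. For large $N$, Lemma 7 gives $\sup_h\|F_N(h^2A)\|_q\gtrsim N^{1/q}$. This proves (d) and completes the proof of the Theorem. ∎
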